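# Exact Phase-Field Theory Including Correlations of All Orders Explains Interface Broadening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-field free energies are usually derived by truncating two expansions, one in correlations and one in gradients. We remove both truncations for an interface in a two-dimensional Ising strip. For all couplings in the two-phase regime, we prove that the exact free energy of the averaged concentration field converges to an explicit local functional as the strip grows. Its coefficients are the exact spontaneous magnetization, interface tension, and interface stiffness. The theory yields the nonlinear response to arbitrary weak fields and the complete crossover of interface broadening. We also prove that the strong-coupling broadening of the pair-correlated Cahn-Hilliard theory is produced by its gradient expansion. Without that expansion, the pair approximation gives a sharp step.

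## I. Introduction

Since Cahn and Hilliard [1], phase separation has mostly been described by a double-well free energy and a square-gradient penalty, both computed in mean field theory. Blom, Ziethen, Zwicker, and Godec [2] included nearest-neighbor pair correlations on the Bethe-Guggenheim (BG) level, extending the pair theory of planar interfaces [3]. Their functional predicts that interfaces broaden at strong coupling. They attributed this to interface delocalization, which they also observed in simulations. However, neither the pair approximation nor the gradient expansion is controlled in this regime.

Much is known exactly about the interface itself. Equilibrium profiles follow from transfer matrices [4] and field theory [5]. The random-walk picture [6] has been proved in the bulk [7], along a wall [8], and along a wall in a uniform field [9]. Exact free energy functionals are known at volume order [10], at surface order [11], and for the energy density of layered near-critical systems [12]. The second variation of the functional has been studied in solid-on-solid models [13]. Yet the volume and surface terms assign the same free energy to all monotonic profiles across a strip. To our knowledge, the functional that selects among them has not been derived for the Ising model.

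Here we derive this functional, with no closure approximation, for arbitrary anisotropic couplings in the two-phase regime. We use it to determine the broadening crossover, and we identify the origin of the broadening found in Ref. [2].

## II. Motivating example: Square gradients cannot delocalize an interface

Consider an infinitely tall Ising strip of width $L$ with opposite edges, and let $\varphi(x)$ be the mean concentration of down spins. For a square lattice with coupling $J$ (in units of $k_{\rm B}T$), the free energy of Ref. [2] is

$$\int_0^L\!\Big[{\rm f}(\varphi)+\tfrac12\kappa(\varphi)\varphi'^2\Big]dx,\qquad \kappa=\frac{e^{4J}-1}{2\sqrt{1+4(e^{4J}-1)\varphi(1-\varphi)}},\tag{1}$$

where ${\rm f}$ is the BG double well. The true interface has a positive tension, and its averaged profile varies smoothly on the scale $L$ [4]. No continuous, $L$-independent choice of ${\rm f}$ and $\kappa\ge0$ reproduces both facts.

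To see this, normalize ${\rm f}\ge0$ to vanish at the coexisting concentrations. A ramp of unit length shows that the minimum of Eq. (1) is bounded in $L$, so the minimizer obeys $\int_0^1{\rm f}(\varphi(Lu))\,du=O(1/L)$. If $\varphi(Lu)$ converges to a continuous profile joining the two phases, ${\rm f}$ must vanish on the whole coexistence interval. A linear profile then costs only $O(1/L)$, and the tension is zero.

Adding further correlations to ${\rm f}$ and $\kappa$ therefore cannot suffice. The form of the functional has to change.

## III. Outline

In Sec. IV we evaluate the partition function in an arbitrary weak field (Eqs. (13)-(15)). In Sec. V we carry out its Legendre transform and obtain the phase-field free energy (Eqs. (20)-(22)). Sec. VI treats the broadening crossover, a conserved concentration, and the untruncated pair approximation. Sec. VII concludes, and two technical points are given in the Supplementary Material (SM).

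## IV. Statistics of the interface in a weak field

### A. Main idea

The Ising model is not solvable in a field. However, a field of order $L^{-3}$ per spin already changes the averaged profile by order one. Such a field mixes the lowest one-fermion states of the transfer matrix, whose spacing is $O(L^{-2})$. States with more fermions stay separated by a gap of order one. We therefore need only the spin matrix elements between the lowest states. Overhangs and bulk fluctuations are retained throughout.

### B. Lattice setup and the scaling limit

*Spins.—* We take spins $\sigma_{xy}=\pm1$ with $0\le x\le L$ and $1\le y\le M$, couplings $J_x,J_y>0$, and fixed edges $\sigma_{0y}=1$, $\sigma_{Ly}=-1$. The ends $y=1,M$ are either free or joined periodically. Define $K$ by $e^{-2K}=\tanh J_y$. We assume the two-phase regime $K<J_x$, where the tension, stiffness, and spontaneous magnetization [14] are

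$$\tau=2(J_x-K),\qquad \Lambda=\frac{\sinh\tau}{\omega},\qquad m=\Big[1-\frac{\sinh^22K}{\sinh^22J_x}\Big]^{1/8},\tag{2}$$

with $\omega\equiv\sinh2J_x\sinh2K$. For isotropic couplings $\omega=1$.

*Scaling limit.—* We set $u=x/L$ and $t=\varepsilon y$, and let $L\to\infty$ with

$$\varepsilon\Lambda L^2\to1,\qquad s\equiv\varepsilon M\ \text{fixed}.\tag{3}$$

Double integrals run over $0<u<1$ and $0<t<s$. Constants $C$ do not depend on $L$.

*Concentration field.—* On the cell of size $L^{-1}\times\varepsilon$ belonging to the site $(x,y)$, $x\ge1$, define $\hat\Phi=(1-\sigma_{xy}/m)/2$. Its mean $\Phi$ is related to the concentration by $\varphi=(1-m)/2+m\Phi$. The generating functional is

$$W_L[g]=\ln\Big\langle\exp\iint g\,\hat\Phi\Big\rangle .\tag{4}$$

Since $|W_L[g]-W_L[\tilde g]|\le\|g-\tilde g\|_1/m$, it suffices to find its limit for a set of $g$ that is dense in $L^1$.

### C. Spectrum of the transfer matrix

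The diagonalization is standard [15], and we repeat it because we need the eigenvectors. Let $\sigma_0=1$, let $\sigma_1,\dots,\sigma_L$ act on the $2^L$ row configurations, and let $X_j$ flip spin $j$. Up to a constant, the transfer matrix is $T=T_1^{1/2}T_2T_1^{1/2}$ with

$$T_1=\exp\Big(J_x\sum_{j=1}^L\sigma_{j-1}\sigma_j\Big),\qquad T_2=\exp\Big(K\sum_{j=1}^{L-1}X_j\Big).$$

It conserves $\sigma_L$. The sector $\sigma_L=-1$ is our strip, with partition function $Z_{+-}$. The sector $\sigma_L=1$ is a reference strip without an interface, with partition function $Z_{++}$.

*Fermions.—* The operators $a_j=\sigma_{j-1}X_j\cdots X_L$ and $b_j=\sigma_jX_j\cdots X_L$ mutually anticommute. They obey $a_j^2=-b_j^2=1$, $b_ja_j=\sigma_{j-1}\sigma_j$, and $a_{j+1}b_j=X_j$. For $v=(\alpha,\beta)\in\mathbb R^{2L}$ put $c(v)=\sum_j(\alpha_ja_j+\beta_jb_j)$ and $\bar v=(\alpha,-\beta)$. Then

$$c(v)^\dagger=c(\bar v),\qquad\{c(v)^\dagger,c(v')\}=2v\cdot v',\qquad Tc(v)T^{-1}=c(Rv),$$

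with $R=R_1R_2R_1$. Here $R_1$ acts on each pair $(\alpha_j,\beta_j)$, and $R_2$ on each pair $(\beta_j,\alpha_{j+1})$, by

$$\begin{pmatrix}\cosh J_x&\sinh J_x\\ \sinh J_x&\cosh J_x\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\cosh2K&-\sinh2K\\-\sinh2K&\cosh2K\end{pmatrix},$$

respectively, while $R_2$ leaves $\alpha_1$ and $\beta_L$ unchanged.

*Eigenvectors.—* $R$ is symmetric and positive, and $R\bar v=\overline{R^{-1}v}$. Hence $(R+R^{-1})/2$ does not mix $\alpha$ and $\beta$. It acts on $\alpha$ as

$$\alpha_j\mapsto\alpha_j\cosh\tau+\tfrac{\omega}{2}(2\alpha_j-\alpha_{j-1}-\alpha_{j+1}),\tag{5}$$

with $\alpha_0\equiv r\alpha_1$ and $\alpha_{L+1}\equiv r'\alpha_L$. Both $r=\tanh K/\tanh J_x$ and $r'=\tanh K\tanh J_x$ lie in $(0,1)$. The action on $\beta$ is the mirror image of Eq. (5).

The normalized eigenvectors are $\alpha^n_j\propto\sin[k_nj+\delta_r(k_n)]$ for $n=1,\dots,L$, where $\delta_r(k)=-\arg(1-re^{ik})$. The wave numbers and the eigenvalues $\cosh\gamma_n$ satisfy

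$$(L+1)k_n+\delta_r(k_n)+\delta_{r'}(k_n)=n\pi,\qquad\cosh\gamma_n=\cosh\tau+\omega(1-\cos k_n).\tag{6}$$

As $0\le\delta_r(k)\le rk/(1-r)$, we have $k_n=n\pi/(L+O(1))$ uniformly in $n$. Thus $E_n\equiv(\gamma_n-\tau)/\varepsilon\ge n^2/C$, and for fixed $n$

$$E_n\to\frac{\pi^2n^2}{2},\qquad\sqrt L\,\alpha^n_j=e_n(j/L)+O(1/L),\qquad e_n(u)\equiv\sqrt2\sin n\pi u.\tag{7}$$

Accordingly, $R$ has an orthonormal eigenbasis consisting of $v_n=(\alpha^n,\beta^n)/\sqrt2$ and $\bar v_n$, with eigenvalues $e^{-\gamma_n}$ and $e^{\gamma_n}$. Up to a sign, $\beta^n$ is the mirror image of $\alpha^n$. The operators $\eta_n^\dagger=c(v_n)/\sqrt2$ are canonical fermions, and

$$T=\lambda_0\exp\Big(-\sum_n\gamma_n\eta^\dagger_n\eta_n\Big).\tag{8}$$

The vacuum $|0\rangle$ has $\sigma_L=1$, because $Z_{++}\ge Z_{+-}$ by Griffiths' inequality. Since $\sigma_L$ anticommutes with every $c(v)$, our strip consists of the states with an odd number of fermions. We write $|n\rangle=\eta_n^\dagger|0\rangle$.

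### D. Matrix elements of the spin

Let $\Theta$ multiply $\alpha_j$ and $\beta_j$ by $-1$ for $j\le x$ and by $+1$ for $j>x$. Then $\sigma_xc(v)=c(\Theta v)\sigma_x$. Expanding $\Theta v_n=\sum_p(A_pv_p+B_p\bar v_p)$ gives

$$\langle n'|\sigma_x|n\rangle=A_{n'}\langle0|\sigma_x|0\rangle+\langle0|\eta_{n'}\Big(\sum_pB_p\eta_p\Big)\sigma_x|0\rangle .$$

The last term is at most $|B|=(\sum_pB_p^2)^{1/2}$ in modulus.

To bound $|B|$, note that the component of $[R,\Theta]v_n=(R-e^{-\gamma_n})\Theta v_n$ along $\bar v_p$ equals $(e^{\gamma_p}-e^{-\gamma_n})B_p$. Because $R$ couples only neighboring $j$, the commutator involves only the entries of $v_n$ at $j=x$ and $x+1$. For fixed $n$, uniformly in $x$, we therefore have

$$|B|\le\frac{|[R,\Theta]v_n|}{2\sinh\tau}\le\frac{C\|R\|}{\sqrt L\,\sinh\tau}.\tag{9}$$

Moreover, $A_{n'}+B_{n'}=(v_{n'}+\bar v_{n'})\cdot\Theta v_n=\alpha^{n'}\cdot\Theta\alpha^n$.

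The factor $\langle0|\sigma_x|0\rangle$ is the magnetization of the infinite $++$ strip. By monotonicity in the domain [16], it lies between $m$ and the central magnetization of a plus box of radius $\min(x,L-x)$. It thus tends to $m$ when $x/L\to u\in(0,1)$. With Eq. (7) we obtain

$$\langle n'|\tfrac12(1-\sigma_x/m)|n\rangle\to\int_0^ue_{n'}(u')\,e_n(u')\,du'.\tag{10}$$

### E. Free ends

A free end is represented by $|B_\pm\rangle=T_1^{1/2}|U_\pm\rangle$, where $|U_\pm\rangle$ is the sum of all row configurations with $\sigma_L=\pm1$. We use the identities

$$\langle0|\eta_n=\langle0|(\eta_n+\eta_n^\dagger)=\sum_j\alpha_j^n\langle0|a_j,\qquad a_jT_1^{1/2}=T_1^{1/2}(a_j\cosh J_x-b_j\sinh J_x),$$

together with $a_j|U_-\rangle=\sigma_{j-1}|U_+\rangle$ and $b_j|U_-\rangle=\sigma_j|U_+\rangle$. They give

$$\frac{\langle n|B_-\rangle}{\langle0|B_+\rangle}=\sum_j\alpha^n_j\nu_j,\qquad\nu_j=\mu_{j-1}\cosh J_x-\mu_j\sinh J_x.\tag{11}$$

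Here $\mu_j=\langle0|\sigma_j|B_+\rangle/\langle0|B_+\rangle$ is the magnetization in the end row of a semi-infinite $++$ strip. By the same monotonicity, far from the edges $\mu_j$ tends to the boundary magnetization $m_1$ of the plus phase, which is positive for $K<J_x$ [17]. So $\nu_j$ is bounded and tends to $\nu\equiv e^{-J_x}m_1$.

Consider the vector $|B_-\rangle/(\nu\sqrt L\,\langle0|B_+\rangle)$. Its one-fermion part has bounded norm, and its components converge to $\int_0^1e_n\,du$, which are those of the constant function $1$. The remainder has norm at most $e^{CL}$. This holds because $|0\rangle$ is a unit vector with nonnegative entries and the nonzero entries of $|B_\pm\rangle$ lie between $e^{-J_xL/2}$ and $e^{J_xL/2}$.

### F. Evaluation of the partition function

On the odd sector write $e^\tau T/\lambda_0=e^{-\varepsilon H_L}$. A state with $p$ fermions has energy $(p-1)\tau/\varepsilon$ plus the sum of its $E_n$. For $t>0$, the trace of $e^{-tH_L}$ over all states other than $|1\rangle,\dots,|N\rangle$ is therefore at most

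$$\sum_{n>N}e^{-tn^2/C}+e^{-2\tau t/\varepsilon}\exp\Big(\sum_{n\ge1}e^{-tn^2/C}\Big).\tag{12}$$

This vanishes when $L\to\infty$ and then $N\to\infty$.

A smooth source $g$ multiplies row $y$ by a diagonal matrix $1+\varepsilon Q_y$ with $\|Q_y\|\le C$. By Eq. (10), as $\varepsilon y\to t$,

$$\langle n'|Q_y|n\rangle\to\int_0^1e_{n'}Ve_n\,du,\qquad V(u,t)\equiv\int_u^1g(u',t)\,du'.$$

*Periodic ends.—* Expand ${\rm Tr}\prod_y(1+\varepsilon Q_y)e^{-\varepsilon H_L}$ in powers of $Q$. The $k$th term is a Riemann sum over ordered times $t_1<\dots<t_k$. By Hölder's inequality for traces, the summand is bounded by $C^k\,{\rm Tr}\,e^{-sH_L}$, so the term is $O((Cs)^k/k!)$.

At distinct times, Eq. (12) allows us to restrict every factor $e^{-\Delta tH_L}$ to finitely many states, where Eqs. (7) and (10) apply. By dominated convergence the series tends to the Dyson series of ${\rm Tr}\,G_V$. Here $G_V$ is the propagator from $t=0$ to $t=s$ of

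$$\partial_t\psi=\tfrac12\partial_u^2\psi+V\psi,\qquad\psi(0,t)=\psi(1,t)=0 .$$

Hence

$$W_L[g]\to\ln{\rm Tr}\,G_V-\ln{\rm Tr}\,G_0 .\tag{13}$$

*Free ends.—* By density we may assume that $g$ vanishes within a distance $\delta$ of $t=0$ and $t=s$. The many-fermion part of each boundary vector is then suppressed by $e^{CL-2\tau\delta/\varepsilon}\to0$. The excited states in $Z_{++}$ are suppressed in the same way. The same expansion, now with $M-1$ transfer matrices, gives

$$W_L[g]+\ln\frac{Z_{+-}}{Z_{++}}=-\tau M+\ln L-c_0+\ln\mathcal Z[V]+o(1),\tag{14}$$

where $\mathcal Z[V]=\int_0^1(G_V1)\,du$ and $c_0=-\tau-2\ln\nu=2K-2\ln m_1$.

*Infinite strip.—* Let $g=g(u)$ and $w_L[g]=\lim_{M\to\infty}W_L[g]/(\varepsilon M)$, and choose $1/\varepsilon$ to be an integer. The symmetrized one-row matrix $\tilde T$, including the source, is positive definite. Its largest eigenvalue $e^{\varepsilon\lambda}$ obeys $e^{s\lambda}\le{\rm Tr}\,\tilde T^{s/\varepsilon}\le e^{(s-1)\lambda}\,{\rm Tr}\,\tilde T^{1/\varepsilon}$ for integer $s\ge1$. Taking $L\to\infty$ and then $s\to\infty$ yields

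$$w_L[g]\to\pi^2/2-E[V],\tag{15}$$

where $E[V]$ is the lowest Dirichlet eigenvalue of $-\frac12\partial_u^2-V$.

## V. Phase-field free energy including all correlations

### A. Exact free energy of a profile

Let $F_L[\Phi]$ be the minimum of energy minus entropy over all spin distributions with mean field $\Phi$, measured from $-\ln Z_{++}$. We set $F_L=\infty$ if there is no such distribution. This is the quantity that mean field and pair theories approximate. It is convex, and Gibbs' variational principle gives

$$\max_\Phi\Big\{\iint g\Phi-F_L[\Phi]\Big\}=W_L[g]+\ln\frac{Z_{+-}}{Z_{++}}.\tag{16}$$

For free ends we must therefore invert the Legendre transform $\ln\mathcal Z[V]$.

### B. Evaluation of the Legendre transform

In this section primes denote $\partial_u$, dots denote $\partial_t$, and $\rho\equiv\Phi'$. Define

$$\mathcal A[\Phi]=\iint\Big[\frac{\dot\Phi^2}{2\rho}+\frac{\rho'^2}{8\rho}\Big]+\frac12\sum_{t=0,s}\int_0^1\rho\ln\rho\,du.\tag{17}$$

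We require that $\rho\ge0$, that $\rho'$ and $\dot\Phi$ are integrable, and that $\Phi(0,t)=0$, $\Phi(1,t)=1$, and $\rho(0,t)=\rho(1,t)=0$. The two end profiles must be distribution functions of probability densities. Otherwise $\mathcal A=\infty$. We read $0/0$ as $0$.

Actions of this type are known from the theory of Schrödinger bridges [18], from which we borrow the substitution used below. We now show that, for smooth $g$ of compact support,

$$\max_\Phi\Big\{\iint g\Phi-\mathcal A[\Phi]\Big\}=\ln\mathcal Z[V].\tag{18}$$

*Completing the squares.—* Let $\psi,\chi>0$ solve

$$\dot\psi=\tfrac12\psi''+V\psi,\qquad-\dot\chi=\tfrac12\chi''+V\chi,\qquad\psi(u,0)=\chi(u,s)=1.$$

Writing $\psi=e^{p-\theta}$ and $\chi=e^{p+\theta}$ gives $V=-\dot\theta-\frac12(p''+p'^2+\theta'^2)$. Furthermore, $\theta=p$ at $t=0$ and $\theta=-p$ at $t=s$. We insert this into $\iint g\Phi=\iint V\rho$ and integrate by parts, using $\frac{d}{dt}\int\theta\rho\,du=\int(\dot\theta\rho-\theta'\dot\Phi)\,du$. The result is

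$$\mathcal A-\iint g\Phi=\iint\Big[\frac{(\dot\Phi+\rho\theta')^2}{2\rho}+\frac{(\rho'-2\rho p')^2}{8\rho}\Big]+\frac12\sum_{t=0,s}\int\rho\ln\frac{\rho}{\psi\chi}\,du.\tag{19}$$

*Upper bound.—* Impose Dirichlet conditions for $\psi$ and $\chi$ on the larger interval $(-\delta,1+\delta)$. Then $p$ and $\theta$ are smooth on $[0,1]\times[0,s]$, so Eq. (19) holds for every $\Phi$ with finite $\mathcal A$. The integral of $\psi\chi$ over the larger interval is independent of $t$ and equals the corresponding partition function $\mathcal Z_\delta$. By Jensen's inequality, Eq. (19) is at least $-\ln\mathcal Z_\delta$. The Feynman-Kac formula shows that $\mathcal Z_\delta\to\mathcal Z[V]$ as $\delta\to0$.

*Attainment.—* Now impose the Dirichlet conditions on $(0,1)$ and choose $\rho=\psi\chi/\mathcal Z[V]$. Then $\rho'=2\rho p'$ and $\dot\Phi=-\rho\theta'$, so both squares vanish. For $\delta\le t\le s-\delta$, the functions $\psi$ and $\chi$ are smooth and vanish linearly at the edges, by Hopf's lemma. The integrations by parts are thus valid on this interval, and they give

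$$\int_\delta^{s-\delta}\!\!\int_0^1\Big[\frac{\dot\Phi^2}{2\rho}+\frac{\rho'^2}{8\rho}-V\rho\Big]du\,dt=\Big[\int_0^1\theta\rho\,du\Big]_\delta^{s-\delta}.$$

The function $\theta\rho=\psi\chi\ln(\chi/\psi)/(2\mathcal Z)$ is bounded. The right side therefore tends to $-\frac12\sum_{t=0,s}\int\rho\ln\rho\,du-\ln\mathcal Z$ as $\delta\to0$. This proves Eq. (18), which extends to all $g\in L^1$ by continuity.

### C. Passage to the limit

We use $\Gamma$-convergence with respect to weak convergence of profiles, that is, convergence of $\iint g\Phi$ for all $g\in L^1$. A sequence of functionals $\Gamma$-converges to $\mathcal A$ if its lower limit is at least $\mathcal A[\Phi]$ along every sequence $\Phi_L\to\Phi$, and its limit equals $\mathcal A[\Phi]$ along some such sequence. Physically, the coarse-grained profile is prescribed and the microscopic structure is allowed to relax.

All profiles lie in the set $|\Phi|\le1/m$, which is compact and metrizable in this topology. On such a set, every sequence of functionals has a $\Gamma$-convergent subsequence. The limit is lower semicontinuous and inherits convexity, and minima converge after adding any continuous term [19].

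By Eqs. (14), (16), and (18), every such limit of $F_L-\tau M+\ln L-c_0$ has the same Legendre transform as $\mathcal A$. The functional $\mathcal A$ is also convex and lower semicontinuous (SM, Sec. S1). By the Fenchel-Moreau theorem the two coincide. Hence, for free ends, all $K<J_x$, and all $s>0$,

$$F_L-\tau M+\ln L-c_0\ \xrightarrow{\ \Gamma\ }\ \mathcal A.\tag{20}$$

In lattice units and in terms of the concentration, the free energy reads

$$\boxed{\begin{aligned}F[\varphi]={}&\frac1m\iint\Big[\tau\,\partial_x\varphi+\frac\Lambda2\frac{(\partial_y\varphi)^2}{\partial_x\varphi}+\frac1{8\Lambda}\frac{(\partial_x^2\varphi)^2}{\partial_x\varphi}\Big]dx\,dy\\&+\frac1{2m}\sum_{y=0,M}\int\partial_x\varphi\,\ln\frac{\partial_x\varphi}{m}\,dx+c_0 .\end{aligned}}\tag{21}$$

For the infinite strip, let $I_L$ be the Legendre transform of $w_L$. By the Gärtner-Ellis theorem [20], $\varepsilon I_L$ is the excess free energy per row when the concentration of every column is constrained. The Rayleigh-Ritz principle for $\sqrt\rho$, combined with Eq. (15) and the argument above, gives

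$$I_L\ \xrightarrow{\ \Gamma\ }\ \int_0^1\frac{\Phi''^2}{8\Phi'}\,du-\frac{\pi^2}2,\tag{22}$$

with the same edge conditions. This is the Donsker-Varadhan functional [21], evaluated on the gradient of the profile. For periodic ends, the limit is likewise the Legendre transform of Eq. (13), for which we do not claim a local form.

Equations (20)-(22) are our main result. The first two terms of Eq. (21) are the costs of creating and tilting the interface. The third is the entropy lost by confining its capillary waves, and the end terms account for the entropy of its position. Profiles that are not monotonic in $x$ have a diverging excess free energy.

## VI. Analysis of the exact free energy

### A. Equilibrium profile and the broadening crossover

For free ends, Sec. V B gives the minimizer

$$\rho=\frac{\psi(u,t)\,\psi(u,s-t)}{\mathcal Z[0]},\qquad\psi(u,t)=\sum_{n\ \rm odd}\frac4{\pi n}e^{-\pi^2n^2t/2}\sin n\pi u .$$

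In a field it is $\rho=\psi\chi/\mathcal Z[V]$, so the full nonlinear response follows from two linear equations. Minimizing Eq. (22) recovers the known profile $\rho=2\sin^2\pi u$ [4].

For periodic ends we differentiate Eq. (13) at $g=0$, which is allowed because $W_L$ is convex. This gives

$$\rho(u)=\frac{2\sum_{n\ge1}q^{n^2}\sin^2n\pi u}{\sum_{n\ge1}q^{n^2}},\qquad q=e^{-\pi^2s/2}.\tag{23}$$

The same expression was proposed for the interface position in Eq. (4) of Ref. [2], by neglecting overhangs and setting an undetermined prefactor to one. Here it follows from the spin model. The steepness of the limiting profile is

$$L\,\partial_x\varphi\big|_{x=L/2}=2m\,\frac{\sum_{n\ \rm odd}q^{n^2}}{\sum_{n\ge1}q^{n^2}}.\tag{24}$$

It tends to $2m$ for $s\to\infty$. For $s\to0$, Poisson summation gives $m/(1-\sqrt{\pi s/2})$ up to exponentially small terms.

Now fix $M/L^2$ and take $J_x=J_y=J$. The steepness vanishes with $m$ at the critical point. For $J\to\infty$ it approaches $1$ from above, since $\sqrt s\propto e^{-J}$ whereas $1-m\propto e^{-8J}$. It therefore has a maximum at finite $J$. The non-monotonic steepness seen in the simulations of Ref. [2] is thus an exact property of the scaling limit. It is controlled by $M/(\Lambda L^2)$, a variable absent from Eq. (1).

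### B. Conserved concentration

Let the mean $\int_0^1\Phi\,du\in(0,1)$ be fixed in the infinite strip. Equation (22) remains valid under this constraint. Indeed, an $o(1)$ error in the mean can be removed by admixing an $o(1)$ fraction of a profile with bounded $I_L$ and a larger or smaller mean, which by convexity costs $o(1)$.

With a Lagrange multiplier $\lambda$, the function $\sqrt\rho$ is the Dirichlet ground state of $-\frac12\partial_u^2+\lambda u$. For a mean different from $1/2$,

$$\sqrt\rho\propto{\rm Ai}(z){\rm Bi}(z_0)-{\rm Bi}(z){\rm Ai}(z_0),\qquad z=z_0+(2\lambda)^{1/3}u.$$

The constraint and the position $u=1$ of the first positive zero fix $\lambda$ and $z_0$. This is the two-wall counterpart of the prewetting profile of Ref. [9].

### C. Disentangling pair correlations from the gradient expansion

Equation (1) was obtained by expanding a block free energy, Eq. (26) of Ref. [2]. We now minimize that block free energy without expanding it, for the isotropic square lattice and block concentrations $\varphi_i$ that do not depend on $y$.

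*Block free energy.—* Let $h(a)=-a\ln a-(1-a)\ln(1-a)$, and define

$$w(a,b)=\min\{2J\,{\rm Prob}(\sigma\ne\sigma')+\mathcal I\}.$$

The minimum runs over distributions of two spins with down-spin concentrations $a$ and $b$, and $\mathcal I$ is their mutual information. Write each pair entropy as $h(a)+h(b)-\mathcal I$ and sum over blocks. Up to a constant, the block free energy becomes

$$\mathcal B=\sum_i\Big[{\rm f}(\varphi_i)-{\rm f}(\varphi_{\min})+\tfrac12d(\varphi_i,\varphi_{i+1})\Big],\tag{25}$$

$${\rm f}(a)=2w(a,a)-h(a),\qquad d(a,b)=w(a,b)-\tfrac12w(a,a)-\tfrac12w(b,b).$$

The outer blocks are held at the minima $\varphi_{\min}$ and $1-\varphi_{\min}$ of ${\rm f}$. Equation (1) results from replacing $d$ by its quadratic approximation $\kappa\,(a-b)^2$.

*Bounds.—* The function $d$ is a Sinkhorn divergence. Such divergences are nonnegative when the Boltzmann kernel is positive definite [22], as it is here, with diagonal entries $1$ and off-diagonal entries $e^{-2J}$.

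The smallest possible defect probability is $|a-b|$, and $0\le\mathcal I\le\min\{h(a),h(b)\}$. For $a=b$ and defect probability $\zeta$, we also have $\mathcal I\ge h(a)-h(\zeta)$, while $2J\zeta-h(\zeta)\ge-\ln(1+e^{-2J})$. Hence $h(a)-e^{-2J}\le w(a,a)\le h(a)$, and

$$2J|a-b|-\tfrac12h(a)-\tfrac12h(b)\le d(a,b)\le2J|a-b|+e^{-2J}.\tag{26}$$

Flipping one spin of a pair shows that $d(a,1-a)\le2J$. A step profile therefore gives $\min\mathcal B\le J$.

*Sharpness.—* Let $J\ge2$ and $\delta=e^{-J}$, and call a block mixed if $\delta<\varphi_i<1-\delta$. We have ${\rm f}\ge h-2\delta^2$, ${\rm f}(\varphi_{\min})\le{\rm f}(0)=0$, and $h(\delta)\ge J\delta\ge8\delta^2$. It follows that $\varphi_{\min}<\delta$, and that ${\rm f}-{\rm f}(\varphi_{\min})\ge\frac34h$ on mixed blocks.

Every profile contains a passage from $\varphi\le\delta$ to $\varphi\ge1-\delta$ whose intermediate blocks are all mixed. Using Eq. (26) on this passage and $d\ge0$ elsewhere, we find

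$$\mathcal B\ge J(1-2\delta)-\tfrac12h(\delta)+\tfrac14\sum_{\rm mixed}h(\varphi_i).$$

Since $h(\delta)\le(J+1)\delta$, every minimizer satisfies

$$\sum_{\rm mixed}h(\varphi_i)\le(10J+2)\,e^{-J},\tag{27}$$

for any number of blocks. All blocks become pure as $J\to\infty$, so the untruncated BG interface tends to a sharp step.

In contrast, for $L\to\infty$ and large $J$, Eq. (1) predicts a central slope $(2\ln2/\sinh2J)^{1/2}$ and an interface free energy proportional to $e^J$ [2]. The latter violates the bound $\min\mathcal B\le J$ of the functional it approximates. At that slope, the quadratic approximation assigns $d$ a value of order one, whereas Eq. (26) gives $d=O(Je^{-J})$. The strong-coupling broadening of Eq. (1) is therefore caused by the gradient expansion.

## VII. Conclusion

We derived the phase-field free energy of an interface in the two-dimensional Ising strip with correlations of all orders. It is asymptotically exact throughout the two-phase regime, and it is local for free ends and for the infinite strip. Tension and stiffness enter as separate coefficients, and delocalization enters through a second derivative of the concentration. This allows a positive tension to coexist with a profile as wide as the system, which no functional of the form (1) can achieve.

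The result concerns one interface on the square lattice. It does not describe metastable states, and so it does not replace the treatment of nucleation and spinodal decomposition in Ref. [2]. Those strong-coupling predictions rely on the same large $\kappa$ and deserve to be re-examined without the gradient expansion. Exact functionals for closed droplets and for three dimensions remain open.

## Supplementary Material

### S1. Convexity and lower semicontinuity of $\mathcal A$

The functions $(j,\rho)\mapsto j^2/\rho$ and $\rho\ln\rho$ are convex, lower semicontinuous, and bounded below, and the edge conditions are linear. Hence $\mathcal A$ is convex.

Let $\Phi_k\to\Phi$ weakly with $\mathcal A[\Phi_k]\le C$. Each term of Eq. (17) is nonnegative and therefore bounded. For almost every $t$,

$$\int\rho_k^2\,du\le\max_u\rho_k\le\tfrac12\int|\rho_k'|\,du\le\tfrac12\Big(\int\frac{\rho_k'^2}{\rho_k}\,du\Big)^{1/2},$$

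so $\rho_k$ is bounded in $L^2$. By Hölder's inequality, $\rho_k'$ and $\dot\Phi_k$ are bounded in $L^{4/3}$. All three then converge weakly in $L^{4/3}$ to the corresponding derivatives of $\Phi$. The edge conditions pass to the limit, and the double integral is lower semicontinuous by convexity.

The traces of $\Phi_k$ at $t=0,s$ converge weakly as well. They are distribution functions, so the associated probability measures converge weakly. The entropy $\int\rho\ln\rho\,du$ is lower semicontinuous under this convergence. The same argument without the variable $t$ applies to Eq. (22).

### S2. Uniformity at strong coupling

Equations (13), (15), and (22)-(24) remain valid if $J_x=J_y=J$ varies with $L$, provided $J\ge J_0$ for some $J_0$ above the critical coupling. This includes the regime $e^J\gg L$. The couplings enter the estimates in four places, and each is uniform on $[J_0,\infty)$:

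1. The parameters $r$ and $r'$ stay bounded away from $1$.
2. By Eq. (6), $\Lambda(\gamma_n-\tau)=(1-\cos k_n)\sinh\tau/\sinh\tilde\gamma$ for some $\tilde\gamma$ with $\tau\le\tilde\gamma\le\gamma_n\le\tau+4K$. The ratio of the two sines is bounded below and tends to $1$ as $k_n\to0$.
3. In Eq. (9), $\|R\|/\sinh\tau\le e^{\tau+4K}/\sinh\tau$ is bounded.
4. The magnetization of a plus box is continuous on the compact interval $[J_0,\infty]$ and decreases to the continuous function $m$. By Dini's theorem it converges uniformly.
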